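\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\cut}{cut}

\title{Flows whose generators are defined on no infinite-dimensional $C^*$-subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A. Kishimoto \cite{K1} answered Sakai's core problem in the negative. On every simple AF algebra not of type I, he found an approximately inner flow whose generator has a domain that is not AF. These flows fix a maximal abelian $C^*$-subalgebra (masa) pointwise, and he asked for a generator whose domain contains no masa. We construct approximately inner flows for which the domain, besides not being AF, contains no infinite-dimensional $C^*$-subalgebra at all.

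We first fix the terminology; see \cite{Sak} for background. A \emph{flow} on a $C^*$-algebra $A$ is a strongly continuous one-parameter automorphism group. The domain $\D(\delta)$ of its generator $\delta$ is a Banach $*$-algebra under the graph norm
\[
 |x|=\|x\|+\|\delta(x)\|.
\]
It is called AF if some increasing sequence of finite-dimensional $*$-subalgebras has dense union for this norm. A \emph{$C^*$-subalgebra of $\D(\delta)$} means a $C^*$-subalgebra $C$ of $A$ contained in $\D(\delta)$; then $\delta|C$ is bounded by the closed graph theorem.

A flow is \emph{approximately inner} if it is a limit of flows $\Ad e^{ish}$ with $h\in A_{sa}$, pointwise on $A$ and locally uniformly in $s$. Its \emph{inner perturbations} are the flows generated by $\delta_b=\delta+\ad ib$ with $b\in A_{sa}$. It is \emph{locally representable} if it restricts to an inner flow on each member of an increasing sequence of invariant $C^*$-subalgebras with dense union.

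Our starting point is the following pair of results.

\begin{theo}[Sakai \cite{Sak}]\label{sakai}
For any flow on an AF algebra $A$, the domain $\D(\delta)$ contains an increasing sequence of finite-dimensional $C^*$-subalgebras whose union is dense in $A$.
\end{theo}

\begin{theo}[Kishimoto \cite{K1}]\label{kish}
Every simple AF algebra not of type I has an approximately inner flow for which $\D(\delta)$ is not AF.
\end{theo}

Bratteli and Kishimoto \cite{BK} later found flows on simple AF algebras whose almost fixed point algebra does not have real rank zero. Kishimoto \cite{K2} proved that the domain does contain a masa for every approximately inner, almost periodic flow on a unital separable simple $C^*$-algebra. He recorded in \cite{K3} that no domain without a masa was known, and we have found no later example in the literature. Matui and Sato \cite{MS} disproved the Powers--Sakai conjecture. Their flows are not approximately inner, so no inner perturbation of them is locally representable. This answers another question of \cite{K1}, but not within the class of approximately inner flows.

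Theorem \ref{main} strengthens Theorem \ref{kish} in three ways. First, every $C^*$-subalgebra $C$ of $\D(\delta)$ is finite-dimensional, and $\dim C$ is bounded by a prescribed, arbitrarily slowly growing function of $\|\delta|C\|$. By Theorem \ref{sakai}, this is best possible for AF algebras. Second, the self-adjoint elements with finite spectrum are nowhere dense in the domain. Third, the algebra may be any separable, simple, exact, quasidiagonal $C^*$-algebra not of type I. By \cite{TWW}, this includes all infinite-dimensional unital separable simple nuclear algebras that have a tracial state and satisfy the UCT. We do not know whether exactness and quasidiagonality can be dropped.

We also determine the exact range of Theorem \ref{kish}: an AF algebra, simple or not, satisfies its conclusion if and only if it is not of type I (Theorem \ref{range}).

Two ideas come from \cite{K1}: a large spectral gap lets one compress each stage of the construction to the preceding one, and the measure of a spectrum can be followed through these compressions. We add two devices. One is an index obstruction, based on the familiar almost normal weighted shift \cite{BeO}, which makes an abelian subalgebra of the domain look finite-dimensional at each stage. The other is a path of projections which prevents that dimension from growing between stages. The approximation arguments are postponed to Section 4.

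\section{A generator with only finite-dimensional $C^*$-algebras in its domain}

\begin{theo}\label{main}
Let $A$ be a separable, exact, quasidiagonal $C^*$-algebra with a faithful irreducible representation whose range contains no non-zero compact operator. Let $g:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. Then $A$ has an approximately inner flow whose generator $\delta$ has the following properties.
\begin{enumerate}
\item Every $C^*$-subalgebra $C$ of $\D(\delta)$ is finite-dimensional, and
\[
 \dim C\le g(\|\delta|C\|).
\]
\item The elements whose spectrum has Lebesgue measure zero form a nowhere dense subset of $\D(\delta)_{sa}$. In particular $\D(\delta)$ is not AF.
\end{enumerate}
\end{theo}

If $A$ is not unital, its unitization satisfies the hypotheses. A flow as above on the unitization restricts to one on $A$; for (2), note that adding a scalar does not change the measure of a spectrum. So we assume that $A$ is unital and acts irreducibly on $\cH$ with no non-zero compact operators.

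In this section homomorphisms and representations are unital, and ucp means unital completely positive. A map keeps its name when applied entrywise to matrices.

\subsection*{Models}

For a ucp map $\phi:B\to D$ and $x\in B$, $y\in D$, put
\[
 d_\phi(x,y)=\|\phi(x^*x)-\phi(x)^*y-y^*\phi(x)+y^*y\|^{1/2},
 \qquad d_\phi(x)=d_\phi(x,\phi(x)).
\]
If $\phi=V^*\pi(\cdot)V$ is a Stinespring dilation, then $d_\phi(x,y)=\|\pi(x)V-Vy\|$. Hence $d_\phi(x,y)$ is a seminorm in $(x,y)$, is at most $\|x\|+\|y\|$, and dominates both $d_\phi(x)$ and $\|\phi(x)-y\|$. Composing dilations gives
\begin{equation}\label{comp}
 d_{\psi\phi}(x,z)\le d_\phi(x,y)+d_\psi(y,z).
\end{equation}
For self-adjoint $h,H$, Duhamel's formula gives
\begin{equation}\label{duh}
 d_\phi(\Ad e^{ish}(x),\Ad e^{isH}(y))
 \le d_\phi(x,y)+|s|(\|x\|+\|y\|)\,d_\phi(h,H).
\end{equation}
If $x=x^*$, then applying $V$ to approximate eigenvectors shows that
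\begin{equation}\label{spec}
 \Sp\phi(x)\subset \Sp x+[-d_\phi(x),d_\phi(x)].
\end{equation}

Let $F\subset A_{sa}$ be finite. An \emph{$(F,\eps)$-model in $D$} is a pair of ucp maps $\phi:A\to D$ and $\eta:D\to B(\cH)$ such that $d_\phi(x)<\eps$ and $d_\eta(\phi(x),x)<\eps$ for $x\in F$.

Call a unital $C^*$-algebra \emph{admissible} if it is separable, nuclear and residually finite-dimensional. If $\cR$ is admissible, so is its cone
\[
 c\cR=\{z\in C([0,1],\cR): z(0)\in\C1\}.
\]
For $s\in[0,1]$ define an endomorphism $\gamma_s$ of the cone by $\gamma_s(z)(t)=z(st)$. The next two lemmas are proved in Section 4.

\begin{lem}\label{matrix}
Let $\cS$ be admissible.

{\rm(a)} Every ucp map $M_m\otimes\cS\to M_n$ is a pointwise limit of maps $W^*\tau(\cdot)W$, where $\tau$ is a finite-dimensional representation of $\cS$ and $W$ is an isometry.

{\rm(b)} Let $\phi:A\to M_m\otimes\cS$ be ucp, let $G\subset A_{sa}$ be finite, and let $\eps>0$. There are a $(G,\eps)$-model $(\psi,\eta)$ in some $M_n$ and an isometry $V\in M_{n,m}(\cS)$ such that
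\[
 \|(\psi(x)\otimes1)V-V\phi(x)\|<d_\phi(x)+\eps,\qquad x\in G.
\]
\end{lem}

\begin{lem}\label{real}
Let $(\psi,\eta)$ be a $(G,\eps)$-model in $M_n$ and let $h\in G$. Let $\cR$ be admissible, let $K=K^*\in M_n\otimes\cR$, and define $H\in M_n\otimes c\cR$ by $H(t)=\psi(h)\otimes1+tK$. There are $h'\in A_{sa}$ and a $(G\cup\{h'\},7\eps)$-model $(\phi',\eta')$ in $M_n\otimes c\cR$ such that
\[
 \|\phi'(h')-H\|<\eps,\qquad
 \|\phi'(x)-\psi(x)\otimes1\|<\eps\quad(x\in G).
\]
\end{lem}

It is essential that the errors in Lemma \ref{real} do not depend on $\|K\|$.

\subsection*{An almost commuting pair}

Let $v\in\prod_{m\ge1}M_m$ be the direct sum of the truncated shifts, and let $\cT=C^*(1,v)$. All powers of $v$ are partial isometries. By \cite{HW}, an irreducible operator with this property is a scalar unitary, a truncated shift, the unilateral shift or its adjoint. Thus $\cT$ is of type I, and so it is admissible. Taking $*$-strong limits as $m\to\infty$ gives a representation $\varpi$ of $\cT$ on $\ell^2$ in which $v$ is the unilateral shift.

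The element
\[
 T_l=v\cdot\frac1l\sum_{i=1}^l v^iv^{*i}v^{*i}v^i
\]
acts on $\C^m$ as the shift with weights $\min(l,p,m-1-p)/l$, $0\le p<m$. Hence $\|[T_l^*,T_l]\|\le2/l$, and $\varpi(T_l-v)$ has finite rank. With $\cut(t)=\min(1,\max(0,t))$, put
\[
 X_l=\cut(\tfrac12+\operatorname{Re}T_l),\qquad Y_l=\operatorname{Im}T_l.
\]
For a cone $\cS$, let $\kappa_l:\cS\to\cS\otimes\cT$ be the homomorphism obtained by substituting $X_l$ for $s$ in the function $s\mapsto\gamma_s(z)$. We write $Y_l$ also for $1\otimes Y_l$. Polynomial approximation gives
\begin{equation}\label{ac}
 \lim_{l\to\infty}\|[Y_l,\kappa_l(z)]\|=0,\qquad z\in\cS.
\end{equation}

\subsection*{Construction of the flow}

Let $(x_i)_{i\ge1}$ be dense in $A_{sa}$ and put $\eps_k=2^{-k-4}$. At stage $k$ we shall have an admissible cone $\cS_k=c\cR_k$, self-adjoint elements $h_k\in A$ and $H_k\in M_{n_k}\otimes\cS_k$, and an $(F_k,\eps_k)$-model $(\phi_k,\eta_k)$ in $M_{n_k}\otimes\cS_k$, where
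\[
 F_k=\{x_1,\dots,x_k,h_0,\dots,h_k\},\qquad \|\phi_k(h_k)-H_k\|<\eps_k.
\]
The passage to stage $k+1$ will also give a homomorphism $\rho_k:\cS_{k+1}\to\cS_k$ and an isometry $V_k\in M_{n_{k+1},n_k}(\cS_k)$. For $j\le k$ we write
\[
 \rho_{j,k}=\rho_j\cdots\rho_{k-1},\qquad
 V_{j,k+1}=\rho_{j,k}(V_k)\,\rho_{j,k-1}(V_{k-1})\cdots V_j,
\]
with $\rho_{j,j}$ the identity. Start with $n_0=1$, $\cR_0=\C$, $h_0=0$, $H_0=0$ and arbitrary ucp maps $\phi_0,\eta_0$. Suppose that stage $k$ has been reached.

\medskip\noindent\emph{Step 1: a matrix model and the constants.}
Apply Lemma \ref{matrix}(b) to $\phi_k$, $G=F_k\cup\{x_{k+1}\}$ and $\eps=\eps_{k+1}/7$. We obtain $n=n_{k+1}$, a model $(\psi,\eta)$ in $M_n$, and an isometry $V_k$. Write $\psi_{k+1}=\psi$ and $e=V_kV_k^*$. Then
\begin{equation}\label{V}
 \|(\psi(x)\otimes1)V_k-V_k\phi_k(x)\|\le2\eps_k,\qquad x\in F_k,
\end{equation}
and hence $\|[e,\psi(x)\otimes1]\|\le2\eps_k$. With $R_{-1}=0$ and $\nu_{-1}=1$, choose positive numbers in the following order:
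\begin{gather*}
 R_k\ge R_{k-1}+1\quad\text{with}\quad g((R_k-1)/2)\ge4n_{k+1}^2,\\
 N_k=100R_k(4+2\|H_k\|),\\
 \nu_k\le\min\Big\{\frac{\nu_{k-1}}2,\ \frac1{2000N_kR_k},\
 \frac{2^{-k-5}}{n_{k+1}}\Big\},\qquad
 L_k=\frac{1+2\|h_k\|}{\nu_k}.
\end{gather*}
In any $C^*$-algebra, if $p$ is a projection and $H=a+L_k(1-p)$ with $\|a\|\le\|h_k\|$, then
\begin{equation}\label{gap}
 \|[p,z]\|\le\nu_k(\|z\|+\|[H,z]\|)\quad\text{for all }z.
\end{equation}

\medskip\noindent\emph{Step 2: a path of projections.}
Extend $\psi$ to a ucp map on $B(\cH)$ and apply Lemma \ref{matrix}(a) to $\psi\eta_k$. By \eqref{comp} we obtain a representation $\tau:\cS_k\to M_q$ and an isometry $W:\C^n\to\C^{n_k}\otimes\C^q$ with
\[
 \|\tau(\phi_k(x))W-W\psi(x)\|\le2\eps_k,\qquad x\in F_k.
\]
The isometry $w=\tau(V_k)W$ therefore satisfies $ww^*\le\tau(e)$ and
\[
 \|(\psi(x)\otimes1)w-w\psi(x)\|\le4\eps_k,\qquad x\in F_k.
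\]
On $\C^n\otimes\C^{q+1}=(\C^n\otimes\C^q)\oplus\C^n$, regard $w$ as a partial isometry from the second summand into the first. Put
\[
 f_r=\Ad\exp\big(\tfrac{\pi r}2(w-w^*)\big)(\tau(e)\oplus0),\qquad r\in[0,1].
\]
Then $\|[f_r,\psi(x)\otimes1]\|\le(2+4\pi)\eps_k\le15\eps_k$ for $x\in F_k$, and
\begin{equation}\label{ends}
 f_0=\tau(e)\oplus0,\qquad f_1=(\tau(e)-ww^*)\oplus1_n.
\end{equation}

Let $\cP$ consist of the pairs $(y,P)\in\cS_k\oplus C([0,1],M_{q+1})$ such that
\[
 P(0)\in\tau(y)\oplus\C,\qquad P(1)\in M_q\oplus\C.
\]
It is residually finite-dimensional and is an extension of $\cS_k$ by a subhomogeneous ideal, so it is admissible. The last diagonal entries of $P(0)$ and $P(1)$ define characters $\chi_0,\chi_1$ of $\cP$. The projection $f=(e,(f_r))$ belongs to $M_n\otimes\cP$, with $\chi_0(f)=0$ and $\chi_1(f)=1_n$.

\medskip\noindent\emph{Step 3: the next Hamiltonian.}
Set
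\[
 \cR_{k+1}=\cP\oplus\bigoplus_{j=0}^k\cS_j\otimes\cT.
\]
For an integer $l=l_k$ to be chosen, define in $M_n\otimes\cR_{k+1}$
\[
 p=f\oplus\bigoplus_{j=0}^k\kappa_l\rho_{j,k}(e),\qquad
 K=L_k(1-p)+\Big(0\oplus\bigoplus_{j=0}^kN_jY_l\Big).
\]
For $x\in F_k$ write $x^0=\psi(x)\otimes1$ and $x^\natural=px^0p+(1-p)x^0(1-p)$. Then $\|x^\natural-x^0\|\le15\eps_k$. By \eqref{ac} we can take $l$ so large that
\begin{equation}\label{l}
 \|[K,x^\natural]\|\le\eps_k\quad(x\in F_k),\qquad
 N_j\|[Y_l,\kappa_l(V_{j,k+1})]\|\le1\quad(j\le k).
\end{equation}
Put $H_{k+1}(t)=h_k^0+tK$. Lemma \ref{real} supplies $h_{k+1}$, $\phi_{k+1}$ and $\eta_{k+1}$, with
\begin{equation}\label{const}
 \|\phi_{k+1}(x)-\psi_{k+1}(x)\otimes1\|<\eps_{k+1},\qquad x\in F_k.
\end{equation}
Let $\rho_k$ be evaluation at $t=1$ followed by the coordinate maps $\cR_{k+1}\to\cP\to\cS_k$. Thus
\begin{equation}\label{rho}
 \rho_k(H_{k+1})=\psi_{k+1}(h_k)\otimes1+L_k(1-V_kV_k^*).
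\end{equation}
This completes the induction.

\medskip
We now show that the inner flows converge. Let $x\in F_k$, $|s|\le1$ and $t\in[0,1]$. Duhamel's formula and \eqref{l} give
\begin{align*}
 \|\Ad e^{is(h_k^\natural+tK)}(x^\natural)-\Ad e^{ish_k^\natural}(x^\natural)\|
 &\le\sup_{|u|\le1}\|[K,\Ad e^{iuh_k^\natural}(x^\natural)]\|\\
 &\le\eps_k(1+2\|x\|).
\end{align*}
Replacing $x^\natural,h_k^\natural$ by $x^0,h_k^0$ costs at most $30\eps_k(1+2\|x\|)$. For $r\in[0,1]$ put $h_{k,r}=(1-r)h_k+rh_{k+1}$. Both $d_{\eta_{k+1}}(x^0,x)$ and $d_{\eta_{k+1}}((1-r)h_k^0+rH_{k+1},h_{k,r})$ are at most $\eps_k$. So \eqref{duh} yields an absolute constant $c_0$ with
\begin{equation}\label{cauchy}
 \|\Ad e^{ish_{k,r}}(x)-\Ad e^{ish_k}(x)\|\le c_0\eps_k(1+\|x\|),
 \qquad x\in F_k,\ |s|\le1.
\end{equation}
Taking $r=1$, we see that $\alpha_s=\lim_k\Ad e^{ish_k}$ defines an approximately inner flow. Let $\delta$ be its generator.

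\subsection*{Compressions of the domain}

Put $\Psi_k(z)=V_k^*\rho_k(z)V_k$. By \eqref{V} and \eqref{const}, $\|\Psi_k\phi_{k+1}(x)-\phi_k(x)\|\le3\eps_k$ for $x\in F_k$. Hence the pointwise limits
\[
 \Phi_j=\lim_{k\to\infty}\Psi_j\cdots\Psi_k\phi_{k+1}:A\to M_{n_j}\otimes\cS_j
\]
exist and are ucp. They satisfy
\begin{equation}\label{chain}
 \Phi_j(x)=V_{j,k+1}^*\,\rho_{j,k+1}(\Phi_{k+1}(x))\,V_{j,k+1},\qquad j\le k,
\end{equation}
and $\|\Phi_k(x)-\phi_k(x)\|\le6\eps_k$ for $x\in F_k$. By density and the definition of a model, for every $x\in A$ we have
\begin{equation}\label{asym}
\begin{gathered}
 \|\Phi_k(x)-\phi_k(x)\|\to0,\qquad \|\Phi_k(x)-\psi_k(x)\otimes1\|\to0,\\
 d_{\phi_k}(x)\to0,\qquad d_{\Phi_k}(x)\to0,\qquad \|\psi_k(x)\|\to\|x\|.
\end{gathered}
\end{equation}

\begin{lem}\label{cut}
Let $j\le k$ and let $\lambda:\cS_j\to E$ be a homomorphism. Put $H=\lambda\rho_{j,k+1}(H_{k+1})$ and $V=\lambda(V_{j,k+1})$. Then $\|HV-V\lambda(H_j)\|\le1/2$, and
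\[
 \|(1-VV^*)zV\|\le4\nu_j(\|z\|+\|[H,z]\|),\qquad z\in M_{n_{k+1}}\otimes E.
\]
\end{lem}

\begin{proof}
Write $H^i=\lambda\rho_{j,i}(H_i)$ and $V^i=\lambda\rho_{j,i}(V_i)$. By \eqref{V} and \eqref{rho}, $\|H^{i+1}V^i-V^iH^i\|\le3\eps_i$. These errors sum to less than $1/2$, which proves the first claim.

Put $z^{k+1}=z$ and $z^i=(V^i)^*z^{i+1}V^i$. The same bounds give $\|[H^i,z^i]\|\le\|[H,z]\|+\|z\|$. Hence, by \eqref{gap} and \eqref{rho},
\[
 \|z^{i+1}V^i-V^iz^i\|\le\nu_i(2\|z\|+\|[H,z]\|).
\]
Sum over $j\le i\le k$, using $\sum_{i\ge j}\nu_i\le2\nu_j$.
\end{proof}

\begin{lem}\label{dom}
For $x\in\D(\delta)$ we have $\|[H_j,\Phi_j(x)]\|\le|x|$ and $d_{\Phi_j}(x)\le4\nu_j|x|$.
\end{lem}

\begin{proof}
Let $y=x-\delta(x)$, so that $x=\int_0^\infty e^{-s}\alpha_s(y)\,ds$, and put
\[
 z_k=\int_0^\infty e^{-s}\Ad e^{isH_k}(\phi_k(y))\,ds.
\]
Since $d_{\phi_k}(h_k,H_k)\le2\eps_k$, it follows from \eqref{duh}, \eqref{asym} and dominated convergence that $\|z_k-\phi_k(x)\|\to0$. Also $z_k-i[H_k,z_k]=\phi_k(y)$, so $\limsup_k\|[H_k,z_k]\|\le\|\delta(x)\|$. The elements $\Psi_j\cdots\Psi_{k-1}(z_k)$ converge to $\Phi_j(x)$, and $d_{\Phi_k}(x,z_k)\to0$. Apply Lemma \ref{cut} to $\rho_{j,k}(z_k)$, use \eqref{comp} for the second inequality, and let $k\to\infty$.
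\end{proof}

The summands $\cS_j\otimes\cT$ give a second kind of compression.

\begin{lem}\label{toep}
For $j\le k$ there are ucp maps $\Gamma_{j,k}:A\to M_{n_j}\otimes\cS_j\otimes\cT$ such that, for $x\in\D(\delta)$,
\begin{gather*}
 d_{\Gamma_{j,k}}(x)\le\frac{|x|}{100R_j},\qquad
 \|[Y_{l_k},\Gamma_{j,k}(x)]\|\le\frac{|x|}{100R_j},\\
 \lim_{k\to\infty}\|\Gamma_{j,k}(x)-\kappa_{l_k}\Phi_j(x)\|=0.
\end{gather*}
\end{lem}

\begin{proof}
Write $Y=Y_{l_k}$, and take $H,V$ as in Lemma \ref{cut} with $\lambda=\kappa_{l_k}$. Let $z$ be the component of $\Phi_{k+1}(x)(1)$ over the summand $\cS_j\otimes\cT$, and set $\Gamma_{j,k}(x)=V^*zV$.

The corresponding component of $H_{k+1}(1)$ is $H+N_jY$. Thus $\|[H+N_jY,z]\|\le|x|$, and so $\|[H,z]\|\le(1+2N_j)|x|$. The last two lemmas and \eqref{comp} give
\[
 d_{\Gamma_{j,k}}(x)\le4\nu_{k+1}|x|+4\nu_j(2+2N_j)|x|\le20\nu_jN_j|x|.
\]
This proves the first estimate. Next, Lemma \ref{cut} and \eqref{l} give
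\[
 \|(H+N_jY)V-V(\lambda(H_j)+N_jY)\|\le3/2.
\]
Hence $N_j\|[Y,V^*zV]\|\le(4+2\|H_j\|)|x|$, which is the second estimate. Finally, by \eqref{chain}, both $\Gamma_{j,k}(x)$ and $\lambda\Phi_j(x)$ lie within $\|\Phi_{k+1}(x)-\psi_{k+1}(x)\otimes1\|$ of $V^*(\psi_{k+1}(x)\otimes1)V$. Now use \eqref{asym}.
\end{proof}

\subsection*{Abelian subalgebras of the domain}

Let $C(\Omega)$ be an abelian $C^*$-subalgebra of $\D(\delta)$ containing $1$. Fix $J$ such that $|c|\le R_J\|c\|$ on $C(\Omega)$. For $j\ge J$, Lemma \ref{dom} shows that $\Lambda=\Phi_j|C(\Omega)$ satisfies
\begin{equation}\label{am}
 d_\Lambda(c)\le\|c\|/100.
\end{equation}

A ucp map $\Lambda$ from $C(\Omega)$ into the operators on a Hilbert space extends, through its Stinespring dilation, to the bounded Borel functions. By Kaplansky's density theorem, the bound \eqref{am} passes to this extension. So does a bound $\|[Y,\Lambda(c)]\|\le\|c\|/100$ for a fixed bounded operator $Y$.

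Suppose that $\Lambda:C(\Omega)\to M_m$ is ucp and satisfies \eqref{am}. For every Borel set $E$, the spectrum of $\Lambda(1_E)$ lies within $10^{-3}$ of $\{0,1\}$. Call $E$ \emph{small} if $\|\Lambda(1_E)\|\le10^{-3}$. Because of the gap in the spectrum, a union of two small sets is small. By monotone convergence, so is a countable union. Likewise, if $\{\omega\}$ is small, then $\omega$ has a small neighbourhood, since $\Omega$ is metrizable.

Let $\Sigma(\Lambda)$ be the set of points $\omega$ for which $\{\omega\}$ is not small. Taking traces shows that it has fewer than $2m$ points. Its complement is covered by countably many small open sets, and so is small. Therefore
\begin{equation}\label{small}
 \|\Lambda(c)\|\le10^{-3}\quad\text{if }0\le c\le1\text{ and }c|\Sigma(\Lambda)=0.
\end{equation}
For $j\ge J$, let $\Sigma_j$ be this finite set for the map $c\mapsto\Phi_j(c)(0)\in M_{n_j}$.

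\begin{lem}\label{index}
If $j\ge J$ and $c\in C(\Omega)$ is a positive contraction vanishing on $\Sigma_j$, then $\|\Phi_j(c)\|\le10^{-3}$.
\end{lem}

\begin{proof}
By \eqref{small} it suffices to prove $\Sigma(\sigma\Phi_j)\subset\Sigma_j$ for every finite-dimensional representation $\sigma$ of $\cS_j$. Suppose that $\omega\in\Sigma(\sigma\Phi_j)\setminus\Sigma_j$. Choose a continuous $a:\Omega\to[-1,1]$ equal to $-1$ at $\omega$ and to $1$ at the other points of these two sets. Put $b(s)=\sigma\gamma_s\Phi_j(a)$. By \eqref{am} and \eqref{small},
\[
 \|b(0)-1\|\le2\cdot10^{-3},\qquad \|b(1)^2-1\|\le2\cdot10^{-3}.
\]
Since $a\le1-2\cdot1_{\{\omega\}}$, the matrix $b(1)$ has a negative eigenvalue.

For large $k$ put
\[
 \Gamma=(\sigma\otimes\varpi)\Gamma_{j,k},\qquad
 B=(\sigma\otimes\varpi)\kappa_{l_k}\Phi_j(a),\qquad
 Y=1\otimes\varpi(Y_{l_k}).
\]
By Lemma \ref{toep} we may assume $\|\Gamma(a)-B\|<1/100$. Modulo compact operators, $B+iY$ is the Toeplitz operator with matrix symbol
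\[
 b\big(\cut(\tfrac12+\cos\vartheta)\big)+i\sin\vartheta.
\]
At each $\vartheta$, either $\sin^2\vartheta\ge3/4$ or the argument of $b$ is $0$ or $1$. So $B^2+Y^2\ge3/4$ in the Calkin algebra.

The determinant of the symbol has one factor for each ordered eigenvalue $\beta(s)$ of $b(s)$. This factor meets the real axis only at $\beta(0)>0$ and at $\beta(1)$. Its winding number is $-1$ if $\beta(1)<0$, and $0$ otherwise. Thus $B+iY$ is Fredholm with non-zero index. Its inverse in the Calkin algebra has norm at most $2/\sqrt3$, so $\Gamma(a)+iY$ has the same index.

We now show that this index is zero. Let $a_1$ be the Borel function equal to $1$ where $a\ge0$ and to $-1$ elsewhere. For $r\in[0,1]$ put $a_r=(1-r)a+ra_1$ and $Q_r=\Gamma(a_r)+iY$. By Lemma \ref{toep}, extended to Borel functions, both $Q_r^*Q_r$ and $Q_rQ_r^*$ dominate
\[
 \Gamma(a_r^2)+Y^2-1/50.
\]
Since $a_r^2\ge a^2$, we have $\Gamma(a_r^2)\ge\Gamma(a)^2\ge B^2-1/50$. Hence every $Q_r$ is Fredholm. But $a_1^2=1$, so $Q_1$ is invertible. Thus $Q_0=\Gamma(a)+iY$ has index zero, a contradiction.
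\end{proof}

\begin{lem}\label{swap}
If $k\ge J$, then $\Sigma_{k+1}\subset\Sigma_k$.
\end{lem}

\begin{proof}
Suppose that $\omega\in\Sigma_{k+1}\setminus\Sigma_k$. Choose a continuous $c:\Omega\to[0,1]$ equal to $1$ at $\omega$ and to $0$ at the other points of $\Sigma_k\cup\Sigma_{k+1}$. Put $z=\Phi_{k+1}(c)$. Then $\|z(0)\|>1/2$. Lemma \ref{index}, applied to $c$ and to $c-c^2$, together with \eqref{am} gives
\[
 \|\Phi_k(c)\|\le10^{-3},\qquad \|z-z^2\|\le2\cdot10^{-3}.
\]

In the notation of Step 2, let $(\rho_k(z),(z_r))$ be the component of $z(1)$ over $\cP$. By Lemma \ref{dom} and \eqref{gap}, $\|[f_r,z_r]\|\le2\nu_kR_k\le10^{-3}$. The positive contractions $y_r=f_rz_rf_r$ therefore satisfy $\|y_r-y_r^2\|<1/4$, so $\|y_r\|\ne1/2$ for all $r$. By \eqref{ends} and \eqref{chain}, $\|y_0\|\le\|\Phi_k(c)\|<1/2$. Continuity gives $\|y_1\|<1/2$. Since $\chi_1(f)=1_n$, it follows that $\|\chi_1(z(1))\|<1/2$.

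The continuous function $t\mapsto\|\chi_1(z(t))\|$ also omits the value $1/2$. Hence $\|z(0)\|<1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $\Omega\ne\Sigma_J$, choose $c\ge0$ of norm one vanishing on $\Sigma_J$. The last two lemmas give $\|\Phi_k(c)\|\le10^{-3}$ for all $k\ge J$, contrary to \eqref{asym}. So $\Omega$ has at most $2n_J-1$ points.

Now let $C$ be any $C^*$-subalgebra of $\D(\delta)$ and put $R=\|\delta|C\|$. Then $|c|\le(1+2R)\|c\|$ on $C+\C1$. Let $J$ be the least index with $1+2R\le R_J$. A masa of $C+\C1$ has dimension at most $2n_J-1$, so $\dim(C+\C1)\le(2n_J-1)^2$. If $J=0$, this bound is $1\le g(R)$. If $J>0$, then $R>(R_{J-1}-1)/2$, and so $g(R)\ge4n_J^2$.

\smallskip
(2) Fix $k\ge1$. The character $\chi_0$ of $\cR_k$ induces a homomorphism $\lambda:\cS_k\to C[0,1]$. For $i\ge k$ put
\[
 \Lambda_i=\lambda\rho_{k,i}\Phi_i:A\to C([0,1],M_{n_i}).
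\]
With $\operatorname{tr}$ the normalized trace, define a functional of norm at most $2$ by
\[
 \ell_k(x)=\operatorname{tr}\big(\Lambda_k(x)(1)-\Lambda_k(x)(0)\big).
\]
Let $x\in\D(\delta)_{sa}$. By \eqref{spec} and Lemmas \ref{cut} and \ref{dom}, $\Sp\Lambda_i(x)$ lies within $8\nu_i|x|$ of $\Sp\Lambda_{i+1}(x)$. The latter is a union of at most $n_{i+1}$ intervals, so
\[
 \Leb(\Sp\Lambda_i(x))\le\Leb(\Sp\Lambda_{i+1}(x))+2^{-i-1}|x|.
\]
By \eqref{spec} and \eqref{asym}, $\limsup_i\Leb(\Sp\Lambda_i(x))\le\Leb(\Sp x)$. Each ordered eigenvalue of $\Lambda_k(x)$ varies by at most $\Leb(\Sp\Lambda_k(x))$. Therefore
\[
 |\ell_k(x)|\le\Leb(\Sp x)+2^{-k}|x|.
\]
It remains to show that the open set $\bigcup_k\{x:|\ell_k(x)|>2^{-k}|x|\}$ is dense in $\D(\delta)_{sa}$.

Since $\chi_0(f)=0$ and $\|\Phi_k(h_k)-H_k\|\le7\eps_k$, we have $\ell_k(h_k)/L_{k-1}\to1$. Since $\|h_k-\eta_k(H_k)\|\le2\eps_k$, we also have
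\[
 \|h_k\|\le\|h_{k-1}\|+L_{k-1}+\max_{j<k}N_j+1\le2L_{k-1}.
\]
By \eqref{cauchy}, $\|\alpha_s(h_k)-h_k\|\le2c_0\eps_k(1+\|h_k\|)$ for $|s|\le1$. Consequently
\[
 \zeta_k=\frac1{L_{k-1}}\int_0^1\alpha_s(h_k)\,ds\in\D(\delta)_{sa}
\]
satisfies $|\zeta_k|\le6$ and $\ell_k(\zeta_k)\to1$. On the other hand, $\ell_k(x)\to0$ for each fixed $x$, by \eqref{asym}. So for any $x\in\D(\delta)_{sa}$ and $r>0$, the element $x+r\zeta_k$ lies in the open set above when $k$ is large.
\end{proof}

\begin{cor}
For the flow of Theorem \ref{main}, $\D(\delta)$ contains no masa of $A$. Every inner perturbation has a finite-dimensional fixed point algebra, and none is locally representable. If $A$ is unital and $g(2R)<2$, then $0$ and $1$ are the only projections $p\in\D(\delta)$ with $\|\delta(p)\|\le R$.
\end{cor}

\begin{proof}
Every masa of an infinite-dimensional $C^*$-algebra is infinite-dimensional, and the fixed point algebra of an inner perturbation lies in $\D(\delta)$. Suppose that an inner perturbation is locally representable with subalgebras $A_n$. Each $A_n$ lies in $\D(\delta)$, so it is finite-dimensional and has a pointwise fixed masa. The fixed point algebra then has dimension at least $(\dim A_n)^{1/2}$ for all $n$, which is impossible. For the last claim take $C=\C p+\C(1-p)$.
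\end{proof}

Quasidiagonality provided the matrix models, and exactness provided the isometry $W$ in Step 2. Our proof gives no information without these hypotheses.

\medskip\noindent\emph{Problem.} Does Theorem \ref{main}(1) hold for every separable simple $C^*$-algebra not of type I, for instance for $\mathcal O_2$?

\section{The AF algebras on which every domain is AF}

\begin{theo}\label{range}
For an AF algebra $B$ the following are equivalent.
\begin{enumerate}
\item $B$ is of type I.
\item $\D(\delta)$ is AF for every flow on $B$.
\item $\D(\delta)$ is AF for every approximately inner flow on $B$.
\end{enumerate}
If $B$ is not of type I, it has an approximately inner flow with property {\rm(2)} of Theorem \ref{main}.
\end{theo}

We first prove the last assertion, which gives (3)$\Rightarrow$(1). It is a lifting argument; compare \cite{K4}. We may assume that $B$ is unital. By Glimm's theorem, $B$ has an irreducible representation $\pi$ whose range $A$ contains no non-zero compact operator. As $A$ is AF, Section 2 applies to it. Take $x_i=\pi(b_i)$ there, with $(b_i)$ dense in $B_{sa}$.

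We choose self-adjoint lifts $\hat h_k$ of $h_k$ inductively, using $Z$, $\Theta$ and $(a_m)$ from Lemma \ref{cyl} below. Given $\hat h_k$, let $d$ be a self-adjoint lift of $h_{k+1}-h_k$. The homomorphism $\Theta$ sends $(\hat h_k,\,r\mapsto h_{k,r})\in Z$ to the class of the bounded sequence $\hat h_k+a_m^{1/2}da_m^{1/2}$. Let $\hat h_{k+1}$ be a sufficiently late term of this sequence. By \eqref{cauchy},
\[
 \|\Ad e^{is\hat h_{k+1}}(b_i)-\Ad e^{is\hat h_k}(b_i)\|
 \le(c_0+1)\eps_k(1+\|b_i\|),\qquad i\le k,\ |s|\le1.
\]
So these flows converge to an approximately inner flow on $B$ lifting $\alpha$. Since $\pi$ intertwines the resolvents, it maps the self-adjoint part of the new domain onto $\D(\delta)_{sa}$. This map is continuous and open for the graph norms, and $\Sp\pi(x)\subset\Sp x$. Hence the nowhere density passes to $B$.

\medskip
It remains to prove (1)$\Rightarrow$(2). We use three standard facts about flows on AF algebras. Ideals are invariant, being generated by projections. By Theorem \ref{sakai}, a finite-dimensional subalgebra can be moved into $\D(\delta)$ by a unitary close to $1$. Finally, if $\delta$ maps a finite-dimensional $C^*$-subalgebra $E$ into an ideal $I$, then $\delta|E=\ad ik|E$ for some $k\in I_{sa}$; one takes $ik=\int\delta(u)u^*\,du$ over the unitary group of $E+\C1$.

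Write $F\subset_\eps E$ if every element of $F$ has distance less than $\eps$ from $E$. Call a generator $\delta$ on $B$ \emph{tame} if, for every finite $F\subset B$ and $\eps>0$, there are a finite-dimensional $C^*$-subalgebra $E\subset\D(\delta)$ and $b\in B_{sa}$ such that
\[
 F\subset_\eps E,\qquad \|b\|<\eps,\qquad \delta_b(E)\subset E.
\]
This is a local variant of the approximate AF property of \cite{K3}.

\begin{lem}\label{tame}
If $\delta$ is tame, then $E$ can be chosen to contain any given finite-dimensional $C^*$-subalgebra $E_0$ of $\D(\delta)$. Moreover $\D(\delta)$ is AF.
\end{lem}

\begin{proof}
Choose pairs $(E_m,b_m)$ as in the definition with $b_m\to0$ and $\operatorname{dist}(x,E_m)\to0$ for all $x\in B$. For $x\in\D(\delta)$ take $y_m\in E_m$ converging to $x-\delta(x)$. Then $(1-\delta_{b_m})^{-1}y_m\in E_m$ converges to $x$ in graph norm.

Apply this to matrix units of $E_0$. The usual perturbation of matrix units gives unitaries $u_m$ with $E_0\subset u_mE_mu_m^*$. That construction uses only $*$-algebraic operations and holomorphic functional calculus, so $u_m\to1$ in graph norm. The algebra $u_mE_mu_m^*$ is invariant under
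\[
 \delta+\ad\big(iu_mb_mu_m^*+u_m\delta(u_m^*)\big),
\]
which proves the first claim. These algebras still approximate each element of $\D(\delta)$ in graph norm. As $\D(\delta)$ is separable, iteration proves the second claim.
\end{proof}

\begin{lem}\label{ext}
Let $I$ be an ideal of $B$ such that the generator induced on $B/I$ is tame.

{\rm(a)} Given a finite $F\subset B$ and $\eps>0$, there are a finite-dimensional $C^*$-subalgebra $E\subset\D(\delta)$ and self-adjoint $b\in B$, $h\in E$, $k\in I$ such that
\[
 \|b\|<\eps,\qquad F\subset_\eps E+I,\qquad \delta_{b-h-k}|E=0.
\]

{\rm(b)} If every generator on every hereditary $C^*$-subalgebra of $I$ is tame, then $\delta$ is tame.
\end{lem}

\begin{proof}
(a) Choose $\dot E$ and $\dot b$ in $B/I$ by tameness, and lift $\dot b$ to $b$ with $\|b\|<\eps$. Since $B$ is AF, the matrix units of $\dot E$ lift to matrix units in $B$. Move these slightly into $\D(\delta)$. Their images are conjugate to the original matrix units by a unitary $e^{i\dot a}$ close to $1$, where $\dot a$ is self-adjoint and lies in the domain of the induced generator. Lifting $\dot a$ to $\D(\delta)$ and conjugating, we obtain $E\subset\D(\delta)$ with image $\dot E$. Derivations of $\dot E$ are inner, so $\delta_{b-h}(E)\subset I$ for some $h\in E_{sa}$. The third fact above gives $k$.

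(b) Put $\delta'=\delta_{b-h-k}$ and let $(e^r_{ij})$ be matrix units of $E+\C1$. By tameness, each $e^r_{11}Ie^r_{11}$ has an approximate unit of projections $p^r$ with $\|\delta'(p^r)\|\to0$. The projections
\[
 e=\sum_{r,i}e^r_{i1}p^re^r_{1i}
\]
commute with $E$, form an approximate unit of $I$, and satisfy $\|\delta'(e)\|\to0$. Choose $e$ so that $F\cup\{k\}\subset_\eps E+eIe$ and $c=-i[\delta'(e),e]$ has norm less than $\eps$. Then $\delta''=\delta'-\ad ic$ vanishes on $E$ and on $e$.

Apply Lemma \ref{tame} to $\delta''$ on $eIe$ with $E_0=Ee$. We obtain a finite-dimensional $E_1\supset Ee$, invariant under $\delta''+\ad ib_1$ with $b_1\in eIe$ and $\|b_1\|<\eps$, such that
\[
 F\cup\{k\}\subset_\eps E_2:=E(1-e)+E_1.
\]
Take $k'\in(E_2)_{sa}$ within $\eps$ of $k$. Since $h,k'\in E_2$, the algebra $E_2$ is invariant under $\delta+\ad i(b-c+b_1+k'-k)$. The perturbing element has norm less than $4\eps$.
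\end{proof}

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)} in Theorem \ref{range}]
A flow on the compact operators is implemented by a one-parameter unitary group, so its generator is tame by the Weyl--von Neumann theorem.

Next suppose that $B$ is AF and has continuous trace. Its spectrum is Hausdorff and has a basis of compact open sets $U$. The corresponding central projections $1_U$ are fixed by the flow. Given $F$ and $\eps$, apply Lemma \ref{ext}(a) to the kernel of a point of the spectrum. By continuity of norms, this point has a compact open neighbourhood $U$ with $\|1_Uk\|<\eps$ and $1_UF\subset_\eps1_UE$. The algebra $1_UE$ is invariant under $\delta+\ad i1_U(b-k)$. Cover the compact set on which some element of $F$ has norm at least $\eps$ by finitely many such sets, make them disjoint, and take direct sums. This shows that $\delta$ is tame.

A type I algebra has a composition series $(I_\lambda)$ whose successive quotients have continuous trace \cite[Section 6.2]{Ped}. Hereditary subalgebras inherit both this last property and the AF property. By transfinite induction, every generator on every hereditary subalgebra $B_0$ of $I_\lambda$ is tame. At a successor ordinal this follows from Lemma \ref{ext}(b) and the preceding paragraph. At a limit ordinal it holds because the invariant ideals $B_0\cap I_\mu$, $\mu<\lambda$, have dense union in $B_0$. Lemma \ref{tame} now gives (2).
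\end{proof}

\section{The approximation lemmas}

We prove Lemmas \ref{matrix} and \ref{real}. The first is close to Dadarlat's approximation of exact quasidiagonal algebras \cite{Dad}. It rests on the following results, for which see \cite[Chapters 1--3 and 7]{BO}.

\begin{itemize}
\item[(G)] If a separable unital $C^*$-algebra acts on a Hilbert space and contains no non-zero compact operator, then every ucp map from it into $M_n$ is a pointwise limit of compressions by isometries from $\C^n$.
\item[(Q)] If such an algebra is quasidiagonal and the Hilbert space is separable, there are finite rank projections converging strongly to $1$ and asymptotically commuting with it in norm. After a small perturbation they dominate any given finite rank projection.
\item[(E)] A unital representation of an exact $C^*$-algebra is a point-norm limit of ucp maps factoring through matrix algebras. So is the identity map of a unital nuclear $C^*$-algebra.
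\end{itemize}

\begin{proof}[Proof of Lemma \ref{matrix}]
(a) Represent $\cS$ faithfully by a countable direct sum of finite-dimensional representations, each repeated infinitely often. Apply (G) to $M_m\otimes\cS$, and approximate the isometry by one whose range lies in finitely many summands.

(b) All approximations below are on the elements $x$ and $x^2$, $x\in G$, and may be made as close as we wish. By (E) and (G) there are an isometry $U_1:\C^a\to\cH$ and a ucp map $\beta_1:M_a\to B(\cH)$ such that $\beta_1(U_1^*\cdot U_1)$ approximates the inclusion of $A$.

Since $\cS$ is nuclear, $\phi$ is approximated by a composition of ucp maps $\omega:A\to M_p$ and $\beta_2:M_p\to M_m\otimes\cS$. Factoring the positive matrix $(\beta_2(e_{ij}))$ gives an isometry $V_0\in M_{p^2m,m}(\cS)$ with
\[
 \beta_2(y)=V_0^*(y\otimes1_{pm}\otimes1_{\cS})V_0.
\]
By (G), $\omega\otimes1_{pm}$ is approximated by $U_2^*\cdot U_2$ for an isometry $U_2$ into $\cH$. Put $V=(U_2\otimes1)V_0$. Then $V^*(\,\cdot\otimes1)V$ approximates $\phi$, so we can arrange that
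\[
 \|(x\otimes1)V-V\phi(x)\|<d_\phi(x)+\eps,\qquad x\in G.
\]
By (Q), choose a finite rank projection $q$ that dominates $U_1U_1^*$ and $U_2U_2^*$ and almost commutes with $G$. Let $M_n=qB(\cH)q$, $\psi(x)=qxq$ and $\eta=\beta_1(U_1^*\cdot U_1)$. Then $\psi(x)^2$ is close to $\psi(x^2)$, and $\eta\psi$ approximates the inclusion. Thus $(\psi,\eta)$ is a $(G,\eps)$-model. Multiplying $(x\otimes1)V-V\phi(x)$ on the left by $q\otimes1$ gives the required estimate.
\end{proof}

The next lemma is the quasi-central approximate unit construction of Connes and Higson \cite{CH}.

\begin{lem}\label{cyl}
Let $\pi:B\to Q$ be a surjective homomorphism of separable unital $C^*$-algebras. Put
\[
 Z=\{(x,y)\in B\oplus C([0,1],Q): y(0)=\pi(x)\},
\]
and embed $B$ in $Z$ using constant functions. There are positive contractions $a_m\in B$ with $\pi(a_m)=1$ and a homomorphism $\Theta:Z\to\ell^\infty(B)/c_0(B)$ such that
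\[
 \Theta(p(0)x,\ p\,\pi(x))=[(p(a_m)x)_m],\qquad p\in C[0,1],\ x\in B.
\]
\end{lem}

\begin{proof}
Let $(1-a_m)$ be a quasi-central approximate unit of $\ker\pi$. The class $a$ of $(a_m)$ commutes with $B$ and annihilates $\ker\pi$. Hence $p\otimes x\mapsto p(a)x$ defines a homomorphism of $C([0,1],B)$ vanishing on $C_0((0,1],\ker\pi)$. The quotient by this ideal is $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{real}]
Put $\cS=c\cR$. By (E) and Lemma \ref{matrix}(a), the identity of $\cS$ is approximated by maps $\mu\sigma$, where $\sigma:\cS\to M_r$ is a representation and $\mu:M_r\to\cS$ is ucp. Choose them so that $d_\mu(\sigma(H),H)<\eps$. By (G) there is an isometry $U:\C^n\otimes\C^r\to\cH$ with
\[
 \|xU-U(\psi(x)\otimes1)\|<\eps,\qquad x\in G.
\]

We make this relation exact by transitivity, as in \cite{BlK}. With $P=UU^*$, the self-adjoint operator
\[
 U(\psi(x)\otimes1)U^*+(1-P)x(1-P)-x
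\]
has norm less than $2\eps$. By Kadison's transitivity theorem \cite[Section 2.7]{Ped}, some element of $A_{sa}$ of norm less than $2\eps$ agrees with it on $P\cH$. Adding this element to $x$, we obtain $\tilde x\in A_{sa}$ with
\[
 \|\tilde x-x\|<2\eps,\qquad \tilde xU=U(\psi(x)\otimes1).
\]
Let $B=A\cap\{P\}'$. The homomorphism $\pi=U^*\cdot U:B\to M_{nr}$ is onto, again by transitivity. Take $Z$, $\Theta$ and $(a_m)$ from Lemma \ref{cyl}, and put
\[
 \hat H=(\tilde h,\ s\mapsto\sigma\gamma_s(H))\in Z.
\]

Next we approximate $\Theta$ by ucp maps. Let $\iota:M_{nr}\to B$ be a ucp right inverse of $\pi$, which exists by the Choi--Effros lifting theorem. For $N\ge1$ choose non-negative $p_0,\dots,p_N\in C[0,1]$ with $\sum p_i^2=1$ and $p_i(s)=0$ for $|s-i/N|\ge1/N$. The formula
\[
 \theta_{N,m}(x,y)=p_0(a_m)\,x\,p_0(a_m)+\sum_{i=1}^Np_i(a_m)\,\iota(y(i/N))\,p_i(a_m)
\]
defines a ucp map $B(\cH)\oplus C([0,1],M_{nr})\to B(\cH)$. For $(x,y)\in Z$, its value lies in $B$ and has image $y(1)$ under $\pi$. The class of the sequence $(\theta_{N,m}(x,y))_m$ is
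\[
 \Theta\Big(x,\ \sum_{i=0}^Np_i^2\,y(i/N)\Big),
\]
which tends to $\Theta(x,y)$ as $N\to\infty$. Taking first $N$ and then $m$ large, we get $\theta=\theta_{N,m}$ with
\[
 d_\theta(\hat H)<\eps,\qquad d_\theta(\tilde x,\tilde x)<\eps\quad(x\in G).
\]

Set $h'=\theta(\hat H)$ and $\phi'=\mu(U^*\cdot U)$. Since $h'U=U\sigma(H)$, \eqref{comp} gives
\begin{equation}\label{fwd}
 d_{\phi'}(h',H)<\eps,\qquad d_{\phi'}(x,\psi(x)\otimes1)<\eps\quad(x\in G).
\end{equation}
For $z\in M_n\otimes\cS$ put
\[
 \eta_1(z)=\big(\eta(z(0)),\ s\mapsto\sigma\gamma_s(z)\big),\qquad \eta'=\theta\eta_1.
\]
The second component of $\eta_1$ is a homomorphism, and $d_\eta(\psi(x),\tilde x)<3\eps$ for $x\in G$. Hence $d_{\eta_1}(H,\hat H)$ and $d_{\eta_1}(\psi(x)\otimes1,\tilde x)$ are less than $3\eps$. By \eqref{comp},
\[
 d_{\eta'}(H,h')<4\eps,\qquad d_{\eta'}(\psi(x)\otimes1,x)<6\eps\quad(x\in G).
\]
Together with \eqref{fwd}, this shows that $(\phi',\eta')$ is a $(G\cup\{h'\},7\eps)$-model with the required properties.
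\end{proof}

\end{document}
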